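\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\StHom}{\underline{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\add}{{\rm add}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\stmod}[1]{#1\mbox{\rm -\underline{mod}}}
\newcommand{\gr}[1]{#1\mbox{\rm -gr}}
\newcommand{\stgr}[1]{#1\mbox{\rm -\underline{gr}}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{Derived equivalences and stable equivalences of Morita type:\\ adjoining a nilpotent variable}
\author{Claude}
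\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Xi asked when a stable equivalence of Morita type lifts to a derived equivalence, and proved that it does for Frobenius-finite algebras. We prove a lifting theorem with no assumption on representation type: for an arbitrary finite-dimensional algebra $C$ over an algebraically closed field and any $n\geq 2$, every stable equivalence of Morita type from $C[y]/(y^n)$ to an algebra without semisimple summands lifts. This leads to a necessary and sufficient condition for all algebras without semisimple summands: a stable equivalence of Morita type lifts, in the sense of Hu and Xi, if and only if it extends to the dual numbers. Moreover, two self-injective algebras are derived equivalent if and only if their algebras of dual numbers are stably equivalent of Morita type. As applications, we show that Brou\'e's abelian defect group conjecture over a field is equivalent to its stable version, and we answer a lifting question of Rouquier for blocks with a normal abelian defect group on which the inertial quotient has a non-trivial fixed point.
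\end{abstract}

\tableofcontents

\section{Introduction}

By results of Rickard \cite{Ri1,Ri2}, derived equivalent self-injective algebras are stably equivalent of Morita type. The opposite direction is much harder, because the stable category forgets all perfect complexes. It is also the direction needed in modular representation theory. Rouquier's inductive approach to \emph{Brou\'e's abelian defect group conjecture} produces stable equivalences, and he asked whether every stable equivalence of Morita type between blocks with abelian defect groups comes from a derived equivalence \cite[Question 2.6]{Ro2}. Hu and Xi \cite{HX2} raised the problem for all algebras.

\medskip
{\bf Question.} {\it Which stable equivalences of Morita type between finite-dimensional algebras lift to derived equivalences?}
\medskip

For representation-finite self-injective algebras they all lift (see \cite{As,Du1,CKL}). Hu and Xi reduced the problem for an algebra to the one for its Frobenius part, and thereby settled all algebras with representation-finite Frobenius part. Outside finite type, lifting can fail. It fails already for Brauer graph algebras, although two such algebras that are stably equivalent of Morita type are derived equivalent \cite{LCLX}. There are positive results for particular local algebras, such as Dade's classification of endotrivial modules for abelian $p$-groups \cite{Da} and Kessar's theorem on blocks stably equivalent to a quantum complete intersection of dimension $9$ \cite{Ke}.

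Our first main result says that one nilpotent variable removes every obstruction to lifting. All algebras are finite-dimensional over an algebraically closed field $k$, and $n\geq 2$ is an integer. The terminology is recalled in Subsection \ref{sub-lift}.

\begin{Theo}\label{ThmA}
Let $C$ be an arbitrary algebra, and let $B$ be an algebra without semisimple direct summands. Then every stable equivalence of Morita type between $C[y]/(y^n)$ and $B$ lifts to an iterated almost $\nu$-stable derived equivalence.
\end{Theo}

Nothing is assumed about the shape of $B$, nor about the behaviour of the equivalence on $y$. Unless the Frobenius part of $C$ is semisimple, the algebra $C[y]/(y^n)$ is not Frobenius-finite.

The same method gives a necessary and sufficient condition in the Question. We write $\Res$ for the functor that forgets the action of $y$.

\begin{Theo}\label{ThmB}
Let $A$ and $B$ be algebras without semisimple direct summands, and let $\Phi:\stmod A\to\stmod B$ be a stable equivalence of Morita type. The following are equivalent.

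$(1)$ $\Phi$ lifts to an iterated almost $\nu$-stable derived equivalence.

$(2)$ There is a stable equivalence of Morita type $\Psi$ between $A[y]/(y^n)$ and $B[y]/(y^n)$ such that $\Res\,\Psi(X)\simeq\Phi(\Res\, X)$ in $\stmod B$ for every $A[y]/(y^n)$-module $X$.
\end{Theo}

Rickard asked whether tensor products preserve stable equivalences of Morita type. Liu, Zhou and Zimmermann \cite{LZZ} showed that they do not. Bouc and Zimmermann \cite{BZ} showed, by computing the centres of some blocks of unitary groups, that tensoring with $k[y]/(y^p)$ can destroy such an equivalence. For self-injective algebras we can now say exactly when this happens.

\begin{Koro}\label{CorC}
Let $A$ and $B$ be arbitrary algebras. If $A[y]/(y^n)$ and $B[y]/(y^n)$ are stably equivalent of Morita type, then $A$ and $B$ are derived equivalent. The converse holds if $A$ and $B$ are self-injective.
\end{Koro}

It follows that Brou\'e's conjecture over $k$ is equivalent to the assertion that each block with abelian defect groups is stably equivalent of Morita type to its Brauer correspondent (Corollary \ref{CorBroue}). For splendid equivalences, passages of this kind from stable to derived are known through the Brauer construction (see \cite{Ro1}). Here the bimodules are arbitrary.

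The results above rest on a criterion in which the variable need not be central. Let $\sigma$ be an automorphism of an algebra $\Lambda$. We denote by $\Lambda[y;\sigma]$ the skew polynomial ring with $y\lambda=\sigma(\lambda)y$, and extend $\sigma$ to it by $\sigma(y)=y$.

\begin{Theo}\label{ThmD}
Let $\Lambda$ be a Frobenius algebra and $A=\Lambda[y;\sigma]/(y^n)$. Let $B$ be a self-injective algebra without semisimple direct summands, and let $\Phi:\stmod A\to\stmod B$ be a stable equivalence of Morita type. Suppose that twisting by $\sigma$ permutes, up to stable isomorphism, the modules $\Phi^{-1}(S)$ with $S$ simple. Then $\Phi$ lifts to a derived equivalence.

The hypothesis holds for every $\Phi$ if $\sigma$ lies in the subgroup of $\Aut(A)$ generated by the identity component $\Aut^0(A)$ and a Nakayama automorphism.
\end{Theo}

This gives a positive answer to Rouquier's question for two families of blocks whose defect groups have arbitrary rank (Corollary \ref{CorRouq}). We do not settle that question in general, nor the Auslander--Reiten conjecture on stable equivalences, which was the other motivation of \cite{HX2}.

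The idea of the proof is as follows. The modules $X=\Phi^{-1}(S)$ can be graded, with $y$ of degree $1$, and their endomorphisms of non-zero degree vanish stably. The vanishing in degrees $1$ and $n-1$ forces $X$ to be stably isomorphic to a bounded complex of $\Lambda$-modules on which $y$ acts as zero. These complexes turn out to be the simple modules of a derived equivalent algebra.

The paper is organized as follows. Section \ref{secPre} contains the notation, the results we quote, and two lemmas on simple-minded systems. Section \ref{secGr} determines the graded stable bricks over $\Lambda[y]/(y^n)$. The three theorems are proved in Section \ref{secLift}, and Corollary \ref{CorC} in Section \ref{secCancel}. Section \ref{secBlocks} gives the applications to blocks and closes with some open questions.

\section{Preliminaries}\label{secPre}

In this section, we fix conventions and prepare the tools for our proofs.

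\subsection{General notation}

Modules are finitely generated left modules, morphisms are composed from right to left, and $\otimes$ means $\otimes_k$. We put
$$R:=k[y]/(y^n),$$
so that $A[y]/(y^n)=A\otimes R$. For $g\in\Aut(A)$ and an $A$-module $X$, the twist ${}_gX$ is the space $X$ with the action $a\cdot x=g(a)x$. A complex is \emph{perfect} if it is isomorphic in the derived category to a bounded complex of projective modules.

Let $A$ be self-injective. The stable category $\stmod A$ is the Verdier quotient of the bounded derived category $\Db A$ by the perfect complexes \cite{Ri1}. So we regard bounded complexes as objects of $\stmod A$. With $\nu$ the Nakayama functor, $\nu\Omega$ is a Serre functor of $\stmod A$. Hence $k$-linear triangle equivalences of such stable categories commute with $\nu$. If $A$ is a Frobenius algebra, for example if it is basic, then $\nu$ is the twist by a Nakayama automorphism, also denoted by $\nu$.

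Suppose that $A$ is moreover $\mathbb Z$-graded. We write $\gr A$ for the category of graded modules with maps of degree $0$, and $X(r)$ for the shift with $X(r)_i=X_{i+r}$. The stable category $\stgr A$ is again the quotient of $\Db{\gr A}$ by the perfect complexes. We use the following standard facts (see \cite{GG}). A graded module is projective if and only if its underlying module is. Two gradings of an indecomposable module agree up to isomorphism and shift. Finally,
$$\StHom_A(X,Y)=\bigoplus_{r\in\mathbb Z}\Hom_{\stgr A}(X,Y(r)),$$
and the same decomposition holds for morphisms in the bounded derived categories.

\subsection{Lifting stable equivalences}\label{sub-lift}

Let ${}_BN_A$ and ${}_AM_B$ be bimodules that are projective on both sides. If $M\otimes_BN\simeq A\oplus P$ and $N\otimes_AM\simeq B\oplus Q$ with projective bimodules $P$ and $Q$, then $N\otimes_A-:\stmod A\to\stmod B$ is called a \emph{stable equivalence of Morita type}. For self-injective algebras it is a triangle equivalence.

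Every derived equivalence agrees on objects, up to isomorphism, with a standard one, that is, with one given by a two-sided tilting complex \cite[Corollary 3.5]{Ri2}. A derived equivalence $F$ of self-injective algebras induces a stable equivalence $\Phi_F$, which is of Morita type if $F$ is standard \cite[Corollary 5.5]{Ri2}. A stable equivalence isomorphic to some $\Phi_F$ is said to \emph{lift to a derived equivalence}.

For general algebras we follow \cite{HX1,HX2}. Let $F:\Db A\to\Db B$ be a derived equivalence, and let $T$ and $\bar T$ be radical complexes of projective modules with $F(T)\simeq B$ and $F(A)\simeq\bar T$. Then $F$ is \emph{almost $\nu$-stable} if $T^i=0$ for $i>0$ and if $\add(\bigoplus_{i<0}T^i)$ and $\add(\bigoplus_{i>0}\bar T^i)$ are stable under the Nakayama functors. In this case the image of a module $X$ is isomorphic to a complex
\begin{equation}\label{eq-shape}
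0\to Q^0\to Q^1\to\cdots\to Q^m\to 0,\qquad Q^i \mbox{ projective for } i>0 .
\end{equation}
The module $Q^0$ is unique up to projective summands, and $X\mapsto Q^0$ defines a stable equivalence $\bar F$. It is of Morita type if $F$ is standard \cite[Theorems 3.7 and 5.3]{HX1}. A stable equivalence \emph{lifts to an iterated almost $\nu$-stable derived equivalence} if it is isomorphic to a composite of such functors $\bar F$ and their quasi-inverses.

Let $e\in A$ be an idempotent such that $Ae$ is the direct sum of one copy of each indecomposable projective module $P$ with $\nu^iP$ projective for all $i\geq 0$. The \emph{Frobenius part} $\Delta_A:=eAe$ is a basic self-injective algebra, and $Ae\otimes_{eAe}-$ induces a fully faithful functor $\lambda:\stmod{\Delta_A}\to\stmod A$ (see \cite[Section 2.3]{HX2}). We quote the following results.

\begin{Lem}\label{LemHX}
Let $A$ and $B$ be algebras without semisimple direct summands, and let $\Phi:\stmod A\to\stmod B$ be a stable equivalence of Morita type.

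$(1)$ {\rm (\cite{Li}, \cite[Proposition 3.2]{HX2})} If the image of each simple module is stably isomorphic to a simple module, then $\Phi$ is induced by a Morita equivalence.

$(2)$ {\rm (\cite[Theorem 4.2]{DM}, \cite[Lemma 2.4]{HX2})} The algebras $\Delta_A$ and $\Delta_B$ have no semisimple direct summands, and there is a stable equivalence of Morita type $\Phi_1$ between them with $\Phi\lambda\simeq\lambda\Phi_1$.

$(3)$ {\rm (\cite[Corollary 4.4]{HX2})} If $\Phi_1$ lifts to a derived equivalence, or if $\Delta_A=0$, then $\Phi$ lifts to an iterated almost $\nu$-stable derived equivalence.
\end{Lem}

Objects $K_1,\dots,K_l$ of $\Db A$ form a \emph{simple-minded collection} if they generate $\Db A$ as a triangulated category and satisfy
$$\dim\Hom(K_i,K_j)=\delta_{ij},\qquad \Hom(K_i,K_j[s])=0\quad\mbox{for } s<0.$$
The following way of using such collections goes back to Rickard \cite{Ri3} (see also \cite{CKL}).

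\begin{Lem}\label{LemSmc}
Let $\Phi:\stmod A\to\stmod B$ be a stable equivalence of Morita type between self-injective algebras without semisimple direct summands. Let $K_1,\dots,K_l$ be a simple-minded collection in $\Db A$ that is permuted by $\nu$. If each $\Phi(K_j)$ is stably isomorphic to a simple module, then $\Phi$ lifts to a derived equivalence.
\end{Lem}

{\it Proof.} By Al-Nofayan's extension \cite{AN} of the main theorem of \cite{Ri3}, there are a self-injective algebra $B'$ and a derived equivalence $F:\Db A\to\Db{B'}$ such that the $F(K_j)$ are the simple $B'$-modules. We may take $F$ to be standard. No $K_j$ is perfect, so $B'$ has no semisimple direct summands. The functor $\Phi\Phi_F^{-1}$ is of Morita type and sends simple modules to simple modules. By Lemma \ref{LemHX}(1), it is induced by a Morita equivalence. $\square$

\subsection{Simple-minded systems}

Let $A$ be self-injective, and let $\cX=\{X_1,\dots,X_l\}$ be a set of indecomposable non-projective modules. Put $\cF_0=\{0\}$. For $m>0$, let $\cF_m$ consist of the objects $Y$ of $\stmod A$ that fit into a triangle
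$$X_i\to Y\to Y'\to X_i[1]\qquad\mbox{with } Y'\in\cF_{m-1}.$$
The set $\cX$ is a \emph{simple-minded system} \cite{KL,Du2} if $\dim\StHom_A(X_i,X_j)=\delta_{ij}$ and every object lies in some $\cF_m$.

The images of the simple modules under a stable equivalence of Morita type, between self-injective algebras without semisimple direct summands, form a simple-minded system that is permuted by $\nu$.

Let $\cX$ be a simple-minded system and $Y\neq 0$ in $\stmod A$. Then $\StHom_A(X_i,Y)\neq0$ for some $i$, since otherwise $\StHom_A(-,Y)$ would vanish on every $\cF_m$. Dually, $\StHom_A(Y,X_j)\neq 0$ for some $j$.

The next two lemmas are versions, for simple-minded systems, of Rouquier's transfer of connected automorphism groups and gradings along stable equivalences \cite{Ro3}. We give direct proofs.

\begin{Lem}\label{LemRigid}
Let $\cX$ be a simple-minded system. Then ${}_gX_j\simeq X_j$ for all $j$ and all $g\in\Aut^0(A)$.
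\end{Lem}

{\it Proof.} Fix $j$. For each $i$, choose a free presentation $P_1\to P_0\to X_i\to 0$ and an embedding of $X_i$ into a free module $P_{-1}$. Then $\StHom_A(X_i,{}_gX_j)$ is the homology of
$$\Hom_A(P_{-1},{}_gX_j)\stackrel{\alpha_g}{\longrightarrow}\Hom_A(P_0,{}_gX_j)\stackrel{\beta_g}{\longrightarrow}\Hom_A(P_1,{}_gX_j).$$
The three spaces do not depend on $g$, and the two maps depend regularly on $g$. On an open neighbourhood $U$ of $1$ in $\Aut^0(A)$, the ranks of all these maps are at least their ranks at $g=1$.

Let $g\in U$. Then $\StHom_A(X_i,{}_gX_j)=0$ for $i\neq j$. As ${}_gX_j$ is not projective, it follows that $\StHom_A(X_j,{}_gX_j)\neq 0$. This space has dimension $1$ at $g=1$. So, for $i=j$, both ranks are constant on $U$, and the spaces $\ker\beta_g=\Hom_A(X_j,{}_gX_j)$ form a vector bundle on $U$. The identity of $X_j$ extends to a local section, which is invertible near $1$. Thus the subgroup $\{g\mid {}_gX_j\simeq X_j\}$ of the connected group $\Aut^0(A)$ contains a non-empty open set, and is the whole group. $\square$

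\begin{Lem}\label{LemGraded}
Suppose that $A$ is $\mathbb Z$-graded, and let $\cX$ be a simple-minded system.

$(1)$ Each $X_j$ admits a grading.

$(2)$ For any choice of these gradings, the modules $X_j(r)$ generate $\stgr A$ as a triangulated category.
\end{Lem}

{\it Proof.} (1) Write $X=X_j$. For $t\in k^\times$, let $\theta_t\in\Aut^0(A)$ be multiplication by $t^i$ on $A_i$. By Lemma \ref{LemRigid}, the linear algebraic group
$$\{(t,f)\in k^\times\times{\rm GL}(X)\mid f(ax)=\theta_t(a)f(x)\mbox{ for all } a\in A,\ x\in X\}$$
maps onto $k^\times$. Hence so does a maximal torus of it, and there is a cocharacter $s\mapsto(s^c,f_s)$ with $c\geq1$. Its weight spaces satisfy $A_iX^{(w)}\subseteq X^{(w+ci)}$. Since $X$ is indecomposable, all weights lie in one coset $w_0+c\mathbb Z$. Then the spaces $X^{(w_0+ci)}$, $i\in\mathbb Z$, define a grading.

(2) As in \cite{Du2}, we first show the following. If $Y\in\cF_m$ and $f:Y\to X_j$ is non-zero in $\stmod A$, then the cocone of $f$ lies in $\cF_{m-1}$.

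Take a triangle $X_i\stackrel{a}{\to}Y\stackrel{b}{\to}Y'\to X_i[1]$ with $Y'\in\cF_{m-1}$. If $fa\neq0$, then $fa$ is invertible, and the cocone of $f$ is isomorphic to $Y'$. If $fa=0$, then $f=f'b$ with $f'\neq0$. By induction, the cocone of $f'$ lies in $\cF_{m-2}$. The octahedral axiom gives a triangle $X_i\to{\rm cocone}(f)\to{\rm cocone}(f')\to X_i[1]$, and the claim follows.

Now let $Y$ be a non-projective graded module whose underlying module lies in $\cF_m$. Some $\StHom_A(Y,X_j)$ is non-zero, so there is a non-zero morphism $Y\to X_j(r)$ in $\stgr A$. Its cocone is a graded module whose underlying module lies in $\cF_{m-1}$. Induction on $m$ finishes the proof. $\square$

\section{Graded modules over truncated polynomial algebras}\label{secGr}

In this section, $\Lambda$ is a self-injective algebra, and $A=\Lambda\otimes R$ is graded with $\Lambda$ in degree $0$ and $y$ in degree $1$. We put
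$$\cD:=\Db{\gr A},\qquad \cT:=\stgr A .$$
The word \emph{degree} refers to this grading, not to the position in a complex.

\subsection{Complexes concentrated in few degrees}

An object $W$ of $\cD$ has components $W_i\in\Db\Lambda$ and morphisms $y:W_i\to W_{i+1}$. The components of a morphism in $\cD$ commute with $y$. If $W$ is perfect, then so is each $W_i$. The \emph{support} of $W$ is the set of all $i$ with $W_i\neq0$ in $\Db\Lambda$.

Let $Q\in\Db\Lambda$ and $0\leq b-a\leq n-1$. We denote by $Q_{[a,b]}$ the complex $Q\otimes k[y]/(y^{b-a+1})$, placed in degrees $a,\dots,b$. We abbreviate $Q_{[a,a]}$ to $Q\at a$. If $Q$ is perfect, then so is $Q_{[a,a+n-1]}$.

\begin{Lem}\label{LemAdj}
Let $W\in\cD$.

$(1)$ If $b-a=n-1$, or if $W_i=0$ for $i>b$, then taking the component of degree $a$ is a bijection $\Hom_{\cD}(Q_{[a,b]},W)\to\Hom_{\Db\Lambda}(Q,W_a)$.

$(2)$ If $b-a=n-1$, or if $W_i=0$ for $i<a$, then taking the component of degree $b$ is a bijection $\Hom_{\cD}(W,Q_{[a,b]})\to\Hom_{\Db\Lambda}(W_b,Q)$.
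\end{Lem}

{\it Proof.} For $b-a=n-1$, these are adjunctions between exact functors on module categories, and so they pass to the derived categories.

For the other cases, note that $\Hom_{\cD}(V,V')=0$ if $V$ is supported in degrees $>c$ and $V'$ in degrees $\leq c$. Indeed, $V$ has a projective resolution generated in degrees $>c$, and $V'$ is isomorphic to its quotient by the part of degree $>c$. Now (1) follows because the kernel of $Q_{[a,a+n-1]}\to Q_{[a,b]}$ lives in degrees $>b$. Likewise, (2) follows because the cokernel of $Q_{[a,b]}\to Q_{[b-n+1,b]}$ lives in degrees $<a$. $\square$

\medskip
A morphism of $\cD$ vanishes in $\cT$ if and only if it factors through a bounded complex $P$ of graded projective modules. As in \cite{Or}, we filter $P$ by the subcomplexes $P^{\leq a}$ generated by the elements of degree at most $a$. This filtration is finite, and
\begin{equation}\label{eq-filt}
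P^{\leq a}/P^{\leq a-1}\simeq Q_{[a,a+n-1]}\quad\mbox{for a perfect complex } Q \mbox{ depending on } a.
\end{equation}

For $i\in\mathbb Z$, put $d(2i)=in$ and $d(2i+1)=in+1$. The function $d$ is strictly increasing.

\begin{Lem}\label{LemHom}
Let $K,L\in\Db\Lambda$.

$(1)$ We have $\Hom_{\cD}(K\at0,L\at{d(m)})\simeq\Hom_{\Db\Lambda}(K,L[-m])$ for $m\geq0$. If $a$ is not of the form $d(m)$ with $m\geq 0$, then $\Hom_{\cD}(K\at0,L\at a)=0$.

$(2)$ For $a\geq0$, the map $\Hom_{\cD}(K\at0,L\at a)\to\Hom_{\cT}(K\at0,L\at a)$ is injective.

$(3)$ There is a triangle functor $H:\cT\to\Db\Lambda$ with $H(K\at{d(m)})\simeq K[-m]$ for all $m\in\mathbb Z$, and $H(K\at a)=0$ for $a\notin d(\mathbb Z)$. In particular, if $K\neq 0$, then $K\at a\neq0$ in $\cT$ for every $a$.
\end{Lem}

{\it Proof.} (1) The $m$-th term of the minimal graded free resolution of $k$ over $R$ has one generator, of degree $d(m)$, and all differentials are multiples of $y$. Its tensor product with a projective resolution of $K$ is a projective resolution of $K\at0$. Since $y$ annihilates $L\at a$, the formula follows.

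(2) Suppose that $f$ is a composite $K\at0\to P\to L\at a$ with $P$ as above. By (\ref{eq-filt}) and Lemma \ref{LemAdj}(2), we have $\Hom_{\cD}(K\at0,P/P^{\leq-1})=0$; here we use $n\geq2$. So $f$ factors through $P^{\leq-1}$. But $\Hom_{\cD}(P^{\leq-1},L\at a)=0$ by Lemma \ref{LemAdj}(1). Hence $f=0$.

(3) Send a graded module $X$ to the complex
$$\cdots\longrightarrow X_{1-n}\stackrel{y^{n-1}}{\longrightarrow}X_0\stackrel{y}{\longrightarrow}X_1\stackrel{y^{n-1}}{\longrightarrow}X_n\stackrel{y}{\longrightarrow}X_{n+1}\longrightarrow\cdots,$$
with $X_{d(m)}$ in position $m$. This functor is exact, so taking total complexes gives a triangle functor $\cD\to\Db\Lambda$. Any $n$ consecutive integers contain exactly two values of $d$, and these are consecutive values. Hence graded projective modules are sent to contractible complexes, and the functor factors through $\cT$. Its values on the $K\at a$ are immediate. The last assertion follows from the case $a=0$ by shifting the grading. $\square$

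\subsection{Graded stable bricks}

In this subsection, $X$ is an indecomposable non-projective graded $A$-module such that
\begin{equation}\label{eq-brick}
\Hom_{\cT}(X,X(1))=0=\Hom_{\cT}(X,X(n-1)).
\end{equation}

\begin{Lem}\label{LemOne}
At most one of the $\Lambda$-modules $X_i$ is not projective.
\end{Lem}

{\it Proof.} Consider the graded algebra $E=\End_\Lambda(X)$. Let $I$ be its homogeneous ideal of maps that factor through a projective $\Lambda$-module. We regard $y$ as an element of $E_1$. Its centralizer in $E$ is $\End_A(X)$. For $h\in E$, put
$$\Tr(h):=\sum_{a+b=n-1}y^ahy^b .$$
Since $y^n=0$, the element $\Tr(h)$ commutes with $y$.

As in Higman's criterion, an $A$-endomorphism of $X$ that factors through a projective module lies in $\Tr(I)$. To see this, write it as $\beta\alpha$ with $\alpha:X\to A^m$ and $\beta:A^m\to X$. Let $\tau$ be the $\Lambda$-endomorphism of $A^m$ given by $\sum_i\lambda_iy^i\mapsto\lambda_{n-1}$ in each coordinate. Then $\sum_{a+b=n-1}y^a\tau y^b$ is the identity of $A^m$. So $\beta\alpha=\Tr(\beta\tau\alpha)$, and $\beta\tau\alpha\in I$.

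Fix $c\in\mathbb Z$, and let $\pi\in E_0$ be the projection onto $X_c$. The $A$-endomorphisms $y$ and $\Tr(\pi)$ have degrees $1$ and $n-1$. By (\ref{eq-brick}), both factor through projective modules. Taking homogeneous components, we find $h\in I_{2-n}$ and $h'\in I_0$ such that
$$y=\Tr(h),\qquad \Tr(\pi)=\Tr(h').$$
Put $u=\pi-h'$, so that $\Tr(u)=0$.

We now perturb $y$ in the direction $u$. In the algebra $E\otimes k[\varepsilon]/(\varepsilon^2)$, let $z=y+\varepsilon u$. Then $z^n=y^n+\varepsilon\Tr(u)=0$. Therefore
$$w:=z-\sum_{a+b=n-1}z^ahz^b$$
commutes with $z$. The constant term of $w$ is $y-\Tr(h)=0$. Hence $w=\varepsilon f$, where
$$f=u-\sum_{a+b+b'=n-2}\big(y^auy^bhy^{b'}+y^ahy^buy^{b'}\big).$$
The element $f$ has degree $0$, and $f\equiv\pi$ modulo $I$. The equality $wz=zw$ says that $fy=yf$. So $f$ is a graded $A$-endomorphism of $X$.

Since $X$ is indecomposable, $f$ is nilpotent or invertible. Thus the image of the idempotent $\pi$ in $E/I$ is $0$ or $1$. In the first case, $X_c$ is projective. In the second case, all $X_i$ with $i\neq c$ are projective. $\square$

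\begin{Prop}\label{PropBrick}
There are $K\in\Db\Lambda$ and $a\in\mathbb Z$ such that $X\simeq K\at a$ in $\cT$.
\end{Prop}

{\it Proof.} We proceed in three steps.

\medskip
(a) {\it $X$ is isomorphic in $\cT$ to an object $W\in\cD$ whose support lies in $n-1$ consecutive degrees.}

Among all $W\in\cD$ that are isomorphic to $X$ in $\cT$, choose one for which the smallest interval $[a,b]$ containing the support is as short as possible. Taking the $i$-th component preserves perfect complexes, so it induces a functor $\cT\to\stmod\Lambda$. By Lemma \ref{LemOne}, at most one $W_i$ is not perfect.

Suppose that $b-a\geq n-1$. Then $a\neq b$, so $W_a$ or $W_b$ is perfect. If $W_a$ is perfect, then Lemma \ref{LemAdj}(1) gives a morphism $(W_a)_{[a,a+n-1]}\to W$ that is invertible in degree $a$. Its cone is isomorphic to $X$ in $\cT$ and is supported in $[a+1,b]$. If $W_b$ is perfect, then the cocone of $W\to(W_b)_{[b-n+1,b]}$ is likewise isomorphic to $X$ in $\cT$ and is supported in $[a,b-1]$. Both conclusions contradict the choice of $W$. This proves (a).

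For $n=2$ we are done. From now on let $n\geq3$, and shift the grading so that $W$ is supported in $[0,n-2]$.

\medskip
(b) {\it There is a morphism $h:W_{n-2}\to W_0$ in $\Db\Lambda$ such that}
\begin{equation}\label{eq-reg}
y=y^{i+1}\,h\,y^{n-2-i}:\ W_i\longrightarrow W_{i+1}\qquad(0\leq i\leq n-3).
\end{equation}

By (\ref{eq-brick}), the morphism $y:W\to W(1)$ factors in $\cD$ through a bounded complex $P$ of graded projective modules. By (\ref{eq-filt}) and Lemma \ref{LemAdj},
$$\Hom_{\cD}(W,P/P^{\leq-1})=0=\Hom_{\cD}(P^{\leq-2},W(1)).$$
So $y$ factors through $P^{\leq-1}/P^{\leq-2}$, that is, as
$$W\stackrel{\alpha}{\longrightarrow}Q_{[-1,n-2]}\stackrel{\beta}{\longrightarrow}W(1).$$
The components $\alpha_i:W_i\to Q$ and $\beta_i:Q\to W_{i+1}$ commute with $y$. Hence $\alpha_i=\alpha_{n-2}y^{n-2-i}$ and $\beta_i=y^{i+1}\beta_{-1}$. Now take $h=\beta_{-1}\alpha_{n-2}$.

\medskip
(c) {\it In $\cT$, the object $W$ has a direct summand $K\at a$ with $K\neq0$.}

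Put $v=y^{n-2}:W_0\to W_{n-2}$. For $i=0$, the formula (\ref{eq-reg}) reads $y=yhv$ on $W_0$. Composing with $y^{n-3}$ gives $v=vhv$.

Suppose first that $v\neq0$. Then $hv$ is a non-zero idempotent. It splits in $\Db\Lambda$, say $hv=\iota\rho$ with $\iota:L\to W_0$ and $\rho\iota=1_L$. We have $(\rho h)(v\iota)=1_L$. So $L$ is a summand of both $W_0$ and $W_{n-2}$. One of these two complexes is perfect, and hence so is $L$. By Lemma \ref{LemAdj}, the morphisms $\iota$ and $\rho h$ extend to
$$L_{[0,n-2]}\longrightarrow W\longrightarrow L_{[0,n-2]}.$$
The composite is the identity in degree $n-2$. Its components commute with $y$, so it is the identity in every degree, and is an isomorphism. Thus $L_{[0,n-2]}$ is a summand of $W$. The exact sequence
$$0\to L\at{n-1}\to L_{[0,n-1]}\to L_{[0,n-2]}\to0$$
has a perfect middle term. Hence $L_{[0,n-2]}\simeq (L[1])\at{n-1}$ in $\cT$.

Suppose now that $v=0$. Then $y$ vanishes on $W_0$, and (\ref{eq-reg}) shows that all morphisms $y:W_i\to W_{i+1}$ vanish. Let $b$ be the largest element of the support of $W$, and put $K=W_b$. By Lemma \ref{LemAdj}, there are morphisms
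$$K\at b\longrightarrow W\longrightarrow K_{[0,b]}$$
that are the identity in degree $b$. If $b>0$, then the composite $W\to K_{[0,b]}\to K_{[0,b-1]}$ has the component $y:W_{b-1}\to W_b$ in degree $b-1$. So this composite is zero by Lemma \ref{LemAdj}(2). Hence, for any $b$, the morphism $W\to K_{[0,b]}$ factors through the subcomplex $K\at b$. The resulting composite $K\at b\to W\to K\at b$ is an isomorphism. This proves (c).

\medskip
The summand in (c) is non-zero in $\cT$ by Lemma \ref{LemHom}(3). Since $X$ is indecomposable in $\cT$, it is isomorphic to this summand. $\square$

\section{From stable equivalences to derived equivalences}\label{secLift}

In this section, we first lift simple-minded systems to simple-minded collections, and then deduce the three theorems.

\subsection{Lifting simple-minded systems: Proof of Theorem \ref{ThmD}}

Let $\Lambda$ be a Frobenius algebra with Frobenius form $t$, and let $A=\Lambda[y;\sigma]/(y^n)$, graded by $\deg y=1$. The linear form $\sum_i\lambda_iy^i\mapsto t(\lambda_{n-1})$ pairs $A_i$ perfectly with $A_{n-1-i}$. So $A$ is a Frobenius algebra, and the associated Nakayama automorphism $\nu$ preserves the grading. Note that $A$ has no semisimple direct summands, since $y$ lies in the radical and annihilates no non-zero projective module.

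Let $G$ be the group generated by $\sigma$ and $\nu$. It consists of graded automorphisms, so it also acts on $\Lambda=A_0$. We regard complexes of $\Lambda$-modules as complexes of $A$-modules on which $y$ acts as zero.

\begin{Prop}\label{PropLift}
Let $\{X_1,\dots,X_l\}$ be a simple-minded system in $\stmod A$ that is permuted by $G$. Then there are $K_1,\dots,K_l\in\Db\Lambda$ such that

$(1)$ $K_j\simeq X_j$ in $\stmod A$ for all $j$;

$(2)$ $G$ permutes the isomorphism classes of $K_1,\dots,K_l$ in $\Db\Lambda$;

$(3)$ $K_1,\dots,K_l$ form a simple-minded collection both in $\Db\Lambda$ and in $\Db A$.
\end{Prop}

{\it Proof.} We begin by removing the twist. For a graded $A$-module $X$, let $X^\flat$ be the same graded space with the same action of $y$, but with $\lambda\in\Lambda$ acting in degree $i$ as $\sigma^i(\lambda)$. This defines an isomorphism of categories $\gr A\to\gr{(\Lambda\otimes R)}$. It satisfies
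\begin{equation}\label{eq-flat}
X^\flat(r)=\big(({}_{\sigma^r}X)(r)\big)^\flat,\qquad (K\at a)^\flat=({}_{\sigma^a}K)\at a .
\end{equation}
We keep the notation $\cD$ and $\cT$ for the categories of $\Lambda\otimes R$.

By Lemma \ref{LemGraded}(1), we can grade each $X_j$, say with lowest degree $0$. Twisting by $G$ does not change the lowest degree. So $G$ permutes the $X_j$ as graded modules. By (\ref{eq-flat}), the space $\Hom_{\cT}(X_i^\flat,X_j^\flat(r))$ is the part of degree $r$ of $\StHom_A(X_i,{}_{\sigma^r}X_j)$. The latter space is zero or is spanned by an isomorphism of degree $0$. Thus
\begin{equation}\label{eq-orth}
\dim\Hom_{\cT}(X_i^\flat,X_j^\flat(r))=\delta_{ij}\delta_{r0}.
\end{equation}

In particular, Proposition \ref{PropBrick} applies to each $X_j^\flat$. So $X_j$ is isomorphic in $\stgr A$ to a complex concentrated in a single degree $a_j$. Twisting such an isomorphism by $G$, we may choose $a_j$ constant on each $G$-orbit. Replace $X_j$ by $X_j(a_j)$. Then $G$ still permutes the graded modules $X_j$, the formula (\ref{eq-orth}) still holds, and
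$$X_j\simeq K_j\at0\mbox{ in }\stgr A,\qquad X_j^\flat\simeq K_j\at0\mbox{ in }\cT$$
for some $K_j\in\Db\Lambda$. This proves (1).

Let $g\in G$ and ${}_gX_i\simeq X_j$. Then $({}_gK_i)\at0\simeq K_j\at0$ in $\cT$. Applying the functor $H$ of Lemma \ref{LemHom}(3), we get ${}_gK_i\simeq K_j$. This proves (2).

For $m\geq0$, Lemma \ref{LemHom}(1) and (2) give an injection
$$\Hom_{\Db\Lambda}(K_i,K_j[-m])\hookrightarrow\Hom_{\cT}\big(X_i^\flat,X_j^\flat(-d(m))\big).$$
By (\ref{eq-orth}), the left-hand side vanishes unless $m=0$ and $i=j$. In that case it has dimension $1$, because $K_i\neq 0$.

By Lemma \ref{LemGraded}(2) and (\ref{eq-flat}), the objects $K_j\at a$ generate $\cT$ as a triangulated category. The functor $H$ sends each of them to zero or to a shift of $K_j$. Every $L\in\Db\Lambda$ is isomorphic to $H(L\at0)$. Hence the $K_j$ generate $\Db\Lambda$, and they form a simple-minded collection there.

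Finally, we pass to $\Db A$. Every simple $A$-module is annihilated by $y$, so the $K_j$ also generate $\Db A$. By (\ref{eq-flat}) and Lemma \ref{LemHom}(1),
\begin{align*}
\Hom_{\Db A}(K_i,K_j[s])&\simeq\bigoplus_{a\in\mathbb Z}\Hom_{\cD}\big(K_i\at0,({}_{\sigma^a}K_j[s])\at a\big)\\
&\simeq\bigoplus_{m\geq0}\Hom_{\Db\Lambda}\big(K_i,{}_{\sigma^{d(m)}}K_j[s-m]\big).
\end{align*}
By (2), each ${}_{\sigma^{d(m)}}K_j$ is a member of the collection. So the sum is zero for $s<0$, and has dimension $\delta_{ij}$ for $s=0$. This proves (3). $\square$

\medskip
{\it Proof of Theorem \ref{ThmD}.} The non-projective parts of the modules $\Phi^{-1}(S)$, with $S$ simple, form a simple-minded system. It is permuted by $\nu$, and by hypothesis also by $\sigma$. Proposition \ref{PropLift} lifts it to a simple-minded collection in $\Db A$ that is permuted by $\nu$. By Lemma \ref{LemSmc}, $\Phi$ lifts to a derived equivalence.

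For the last assertion, note that the system is always permuted by $\nu$, and is fixed by $\Aut^0(A)$ by Lemma \ref{LemRigid}. $\square$

\subsection{Proofs of Theorems \ref{ThmA} and \ref{ThmB}}

Let $C$ be any algebra. The indecomposable projective $C\otimes R$-modules are the modules $P\otimes R$ with $P$ indecomposable projective over $C$. We have $\nu(P\otimes R)\simeq\nu P\otimes R$, and this module is projective if and only if $\nu P$ is. Therefore
\begin{equation}\label{eq-frob}
\Delta_{C\otimes R}=\Delta_C\otimes R,\qquad \Res\circ\lambda\simeq\lambda\circ\Res .
\end{equation}
The algebra $C\otimes R$ has no semisimple direct summands.

\medskip
{\it Proof of Theorem \ref{ThmA}.} Let $\Phi$ be a stable equivalence of Morita type between $C\otimes R$ and $B$. By Lemma \ref{LemHX}(2) and (\ref{eq-frob}), it restricts to a stable equivalence of Morita type $\Phi_1$ between $\Delta_C\otimes R$ and $\Delta_B$. If $\Delta_C\neq0$, then $\Phi_1$ lifts by Theorem \ref{ThmD} with $\sigma=1$. Now apply Lemma \ref{LemHX}(3). $\square$

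\medskip
{\it Proof of Theorem \ref{ThmB}.} $(1)\Rightarrow(2)$. The property in (2) passes to composites and quasi-inverses. So it suffices to verify it for $\bar F$, where $F:\Db A\to\Db B$ is almost $\nu$-stable. Since it concerns only objects, we may assume that $F$ is given by a two-sided tilting complex $\Theta$.

The complex $\Theta\otimes R$ defines a standard derived equivalence $F_R$ between $A\otimes R$ and $B\otimes R$, with $\Res\circ F_R\simeq F\circ\Res$. Its tilting complexes are $T\otimes R$ and $\bar T\otimes R$, so it is almost $\nu$-stable. Thus $\Psi:=\bar F_R$ is a stable equivalence of Morita type. The functor $\Res$ preserves complexes of the form (\ref{eq-shape}). Hence $\Res\,\Psi(X)\simeq\bar F(\Res\,X)$ in $\stmod B$.

$(2)\Rightarrow(1)$. By Lemma \ref{LemHX}(3), we may assume that $\Lambda:=\Delta_A$ is non-zero, and it suffices to lift $\Phi_1$. Let $\Psi_1$ be the restriction of $\Psi$ to the Frobenius parts. For a $\Lambda\otimes R$-module $X$, (\ref{eq-frob}) gives stable isomorphisms
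$$\lambda\,\Res\,\Psi_1(X)\simeq\Res\,\Psi(\lambda X)\simeq\Phi(\lambda\,\Res\,X)\simeq\lambda\,\Phi_1(\Res\,X).$$
As $\lambda$ is fully faithful, $\Res\,\Psi_1(X)\simeq\Phi_1(\Res\,X)$.

Let $S_1,\dots,S_l$ be the simple $\Delta_B$-modules. They are also the simple $\Delta_B\otimes R$-modules. Apply Proposition \ref{PropLift}, with $\sigma=1$, to the system $X_j=\Psi_1^{-1}(S_j)$. The Nakayama automorphism of $\Lambda\otimes R$ restricts to that of $\Lambda$. So we obtain a simple-minded collection $K_1,\dots,K_l$ in $\Db\Lambda$ that is permuted by the Nakayama functor of $\Lambda$, with $K_j\simeq X_j$ in $\stmod{(\Lambda\otimes R)}$.

The functor $\Res$ is exact and preserves perfect complexes. Hence $K_j\simeq\Res\,X_j$ in $\stmod\Lambda$, and
$$\Phi_1(K_j)\simeq\Res\,\Psi_1(X_j)\simeq S_j .$$
By Lemma \ref{LemSmc}, $\Phi_1$ lifts to a derived equivalence. $\square$

\section{Removing the variable: Proof of Corollary \ref{CorC}}\label{secCancel}

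The equivalence in Corollary \ref{CorC} need not respect $y$. We therefore need a cancellation law. Its proof adapts the counting argument of Lov\'asz \cite{Lo}.

\begin{Lem}\label{LemCancel}
If $A\otimes R\simeq B\otimes R$ as $k$-algebras, then $A\simeq B$.
\end{Lem}

{\it Proof.} We first prove the statement over a finite field. By a \emph{pair} we mean a finite-dimensional algebra $C$ together with a central subalgebra $Z$. A morphism of pairs is an algebra homomorphism that respects the subalgebras. Each algebra is regarded as a pair by means of its centre.

Let $h(A,Y)$ be the number of morphisms from $A$ to a pair $Y=(C,Z)$. Let $s(A,Y)$ be the number of those that are surjective on both components. The centre of $A\otimes R$ is $Z(A)\otimes R$. Therefore
$$h(A\otimes R,Y)=h(A,Y)\cdot|\{z\in Z\mid z^n=0\}|.$$
The last factor is non-zero, so $h(A,Y)=h(B,Y)$ for all $Y$.

Sorting morphisms by their images gives $h(A,Y)=\sum_{Y'}s(A,Y')$, where $Y'$ runs through the subpairs of $Y$. By induction on $\dim C+\dim Z$, we get $s(A,Y)=s(B,Y)$ for all $Y$. In particular $s(A,B)=s(B,B)>0$. As $\dim A=\dim B$, it follows that $A\simeq B$.

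The statement now holds over each $\overline{\mathbb F}_p$, because the two algebras and the isomorphism are defined over a finite subfield. For fixed $n$ and $\dim A$, it is a first-order sentence in the language of fields. By the Lefschetz principle, it holds over every algebraically closed field. $\square$

\medskip
The next proof uses the familiar rigidity of tilting complexes (compare \cite{Ri4}).

\begin{Lem}\label{LemDescend}
If $A\otimes R$ and $B\otimes R$ are derived equivalent, then so are $A$ and $B$.
\end{Lem}

{\it Proof.} Let $T$ be a tilting complex over $A\otimes R$ with $\End(T)^{\rm op}\simeq B\otimes R$, and put $T_0=T/yT$. The complex $\Hom^\bullet(T,T)$ is a bounded complex of free $R$-modules with no positive cohomology. So its reduction modulo $y$, which is $\Hom^\bullet_A(T_0,T_0)$, has no positive cohomology either.

Let $N=\Hom^\bullet_{A\otimes R}(T_0\otimes R,T)$. Each quotient $y^iN/y^{i+1}N$ with $0\leq i<n$ is isomorphic to $\Hom^\bullet_A(T_0,T_0)$. Hence $H^1(yN)=0$, and the identity of $T_0$ lifts to a chain map $T_0\otimes R\to T$. By Nakayama's lemma, this map is an isomorphism. Thus
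$$\Hom(T,T[i])\simeq\Hom(T_0,T_0[i])\otimes R\qquad\mbox{for all } i,$$
and for $i=0$ this is an isomorphism of algebras. Reduction modulo $y$ also shows that $\add(T_0)$ generates the perfect complexes over $A$. So $T_0$ is a tilting complex with $\End(T_0)^{\rm op}\otimes R\simeq B\otimes R$. By Lemma \ref{LemCancel}, $\End(T_0)^{\rm op}\simeq B$. $\square$

\medskip
{\it Proof of Corollary \ref{CorC}.} The first assertion follows from Theorem \ref{ThmA} and Lemma \ref{LemDescend}. Conversely, let $A$ and $B$ be self-injective and derived equivalent. Tensoring a two-sided tilting complex with $R$ gives a standard derived equivalence between the self-injective algebras $A\otimes R$ and $B\otimes R$. It induces a stable equivalence of Morita type. $\square$

\section{Applications to blocks of finite groups}\label{secBlocks}

In this section, $k$ has characteristic $p>0$, and all blocks are taken over $k$. Let $C_p$ be the cyclic group of order $p$.

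\begin{Koro}\label{CorBroue}
Let $b$ be a block of a finite group $G$, and let $c$ be its Brauer correspondent. Then $b$ and $c$ are derived equivalent if and only if the block $b\otimes kC_p$ of $G\times C_p$ is stably equivalent of Morita type to its Brauer correspondent.

Consequently, Brou\'e's abelian defect group conjecture holds over $k$ if and only if every block with abelian defect groups is stably equivalent of Morita type to its Brauer correspondent.
\end{Koro}

{\it Proof.} If $b$ has defect group $D$, then $b\otimes kC_p$ has defect group $D\times C_p$ and Brauer correspondent $c\otimes kC_p$. Since $kC_p\simeq k[y]/(y^p)$, both assertions follow from Corollary \ref{CorC}. $\square$

\medskip
Now let $c$ be a block with a normal abelian defect group $D$ and inertial quotient $E$. For instance, $c$ may be the Brauer correspondent of any block with abelian defect groups. By \cite{Ku}, $c$ is Morita equivalent to a twisted group algebra $k_\alpha(D\rtimes E)$ with $\alpha\in H^2(E,k^\times)$. We write $\hat g$ for the basis element of $k_\alpha E$ belonging to $g\in E$. If $E$ is abelian, we put
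$$E_0:=\{g\in E\mid \hat g\mbox{ is central in }k_\alpha E\}.$$

\begin{Koro}\label{CorRouq}
Suppose that one of the following holds:

$(1)$ $C_D(E)\neq1$;

$(2)$ $E$ is abelian and $C_D(E_0)\neq1$.

\noindent Then every stable equivalence of Morita type between $c$ and a self-injective algebra without semisimple direct summands lifts to a derived equivalence.
\end{Koro}

{\it Proof.} We may replace $c$ by $A=k_\alpha(D\rtimes E)$.

(1) The order of $E$ is prime to $p$, so $D=[D,E]\times C_D(E)$. A non-trivial cyclic direct factor of $C_D(E)$ gives a decomposition $A\simeq\Lambda\otimes k[y]/(y^{p^a})$, where $a\geq1$ and $\Lambda$ is a twisted group algebra. Apply Theorem \ref{ThmD} with $\sigma=1$.

(2) The group $D$ is a direct product of $E$-stable homocyclic groups \cite[Theorem 5.2.2]{Go}. For each factor, choose an $E$-stable complement of ${\rm rad}^2$ in the radical of its group algebra, and a basis of eigenvectors of this complement. We obtain
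$$kD=k[x_1,\dots,x_r]/(x_1^{q_1},\dots,x_r^{q_r}),\qquad \hat gx_i\hat g^{-1}=\chi_i(g)x_i,$$
with linear characters $\chi_i$ of $E$. Since $D=[D,E_0]\times C_D(E_0)$, some $\chi_i$ is trivial on $E_0$, say $\chi_r$.

Let $\Lambda$ be the subalgebra generated by $k_\alpha E$ and $x_1,\dots,x_{r-1}$. It is an iterated truncated skew polynomial ring over the semisimple algebra $k_\alpha E$, and so is a Frobenius algebra. With $y=x_r$, we have $A=\Lambda[y;\sigma]/(y^{q_r})$, where
$$\sigma(x_i)=x_i,\qquad\sigma(\hat g)=\chi_r(g)^{-1}\hat g .$$

The commutator pairing $(h,g)\mapsto\hat h\hat g\hat h^{-1}\hat g^{-1}$ is non-degenerate on $E/E_0$. So there is an $h\in E$ such that conjugation by $\hat h$ agrees with $\sigma$ on $k_\alpha E$. Thus $\sigma$ is the product of an inner automorphism and an automorphism that fixes $k_\alpha E$ and rescales the $x_i$. Both lie in connected subgroups of $\Aut(A)$. Hence $\sigma\in\Aut^0(A)$, and Theorem \ref{ThmD} applies. $\square$

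\medskip
The following examples illustrate the strength of Theorem \ref{ThmD} and the role of its hypothesis.

\medskip
\noindent{\bf Example 1.} Let $D$ be a non-trivial abelian $p$-group and $M$ an endotrivial $kD$-module. The functor $M\otimes-$ is a stable auto-equivalence of Morita type, and it lifts by Theorem \ref{ThmD}. Over a local algebra, every tilting complex is a shift of a free module (see \cite{RZ}). Hence $M$ is stably isomorphic to $\Omega^m(k)$ for some $m\in\mathbb Z$. So the theorem contains Dade's classification \cite{Da}.

\medskip
\noindent{\bf Example 2.} It is not enough to assume that the algebra is free over a central subalgebra $k[y]/(y^n)$. Let $p=2$, and let $D$ be dihedral of order $8$. Then $kD$ is free over $kZ(D)\simeq k[y]/(y^2)$. However, $D$ has endotrivial modules that are not Heller translates of $k$ (see \cite{CT}). By the argument in Example 1, the corresponding stable auto-equivalences do not lift.

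\medskip
We close with two questions that our method leaves open.

\smallskip
{\bf Question 1.} For $E$ abelian and $D\neq 1$, the proof of Corollary \ref{CorRouq} writes $k_\alpha(D\rtimes E)$ as $\Lambda[y;\sigma]/(y^n)$, whether or not $C_D(E_0)$ is trivial. Can every simple-minded system over this algebra be moved by derived equivalences to one that is permuted by $\sigma$? This would answer Rouquier's question for all such algebras.

\smallskip
{\bf Question 2.} Which self-injective algebras can take the place of $k[y]/(y^n)$ in Corollary \ref{CorC}?

\end{document}
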